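\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of mass generation for the pinned membrane model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the membrane model in dimension $d\ge4$ with $\delta$-pinning of small strength $\e$. Schweiger determined the order of its variance and showed that its covariances decay exponentially, at rate at least $c\e^{1/4}$ if $d\ge5$ and $c\e^{1/4}|\log\e|^{-3/8}$ if $d=4$. We give a short and elementary proof of this theorem. It also yields smaller prefactors and the leading constant of the variance in dimension four.

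The main idea is to compare the Green's functions before and after one point is pinned. This gives a Poincar\'e inequality for the Green's function on average over the pinned set, and an energy estimate with a deterministic exponential weight then suffices.
\end{abstract}

\section{Introduction}

\subsection{Setting and overview}

The membrane model is a random interface whose energy penalizes curvature. Let $\Delta f(x)=\sum_{|h|=1}(f(x+h)-f(x))$ be the Laplacian on $\Z^d$. For a finite set $\Lambda\subset\Z^d$ and $\e\ge0$ consider the probability measure
\begin{equation}\label{e:model}
\PP^\e_\Lambda(\mathrm{d}\psi)=\frac1{Z^\e_\Lambda}\exp\Big(-\frac12\sum_{x\in\Z^d}|\Delta\psi_x|^2\Big)\prod_{x\in\Lambda}\big(\mathrm{d}\psi_x+\e\delta_0(\mathrm{d}\psi_x)\big)\prod_{x\notin\Lambda}\delta_0(\mathrm{d}\psi_x)\,.
\end{equation}
For $\e=0$ we omit the superscript. The measure $\PP_\Lambda$ is centred Gaussian, and its covariance is the Green's function $G_\Lambda$ of $\Delta^2$ in $\Lambda$. For $\e>0$ the interface is rewarded for touching height zero. One asks how strongly a small reward localizes it, and how fast it makes the correlations decay.

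For the gradient model, Bolthausen and Velenik \cite{BV01} answered these questions, building among others on \cite{DV00,IV00}; see \cite{Vel06} for a survey. Their proof uses a random walk representation, which is not available here. For the membrane model, Sakagawa \cite{Sak12,Sak18} showed that the free energy is positive for every $\e>0$ if $d\ge2$. Bolthausen, Cipriani and Kurt proved stretched-exponential decay of the covariances for $d\ge4$ \cite{BCK16} and exponential decay for $d\ge5$ \cite{BCK17}. Schweiger \cite{Sch21} then obtained exponential decay for all $d\ge4$, at the rates that are expected to be optimal.

To our knowledge the proof in \cite{Sch21} is the only one of that result. It first compares the pinned set with a Bernoulli process. It then treats a typical realization of this set by a hole filler argument, which needs a multipolar Hardy--Rellich inequality, a multiscale construction of random cut-off functions and a percolation estimate. We give a proof that needs none of these steps, because it averages over the pinned set from the start.

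\subsection{Main results}

Expanding the product over $\Lambda$ in \eqref{e:model} gives
\begin{equation}\label{e:mixture}
\PP^\e_\Lambda=\sum_{A\subset\Lambda}\zeta^\e_\Lambda(A)\,\PP_{\Lambda\setminus A}\,,\qquad \zeta^\e_\Lambda(A)=\frac{\e^{|A|}Z_{\Lambda\setminus A}}{Z^\e_\Lambda}\,.
\end{equation}
We write $\A$ for the pinned set, that is, a sample of $\zeta^\e_\Lambda$. Throughout, $d\ge4$, and the constants $c,C,\e_0>0$ depend only on $d$.

Our main goal is Theorem \ref{t:field}. The three theorems before it are Theorems 1.1--1.3 of \cite{Sch21}, which we recover with little extra work. (Theorem numbers and comparisons refer to the 2020 arXiv version of \cite{Sch21}.)

\begin{theorem}\label{t:fkg}
For every $\e>0$, increasing functions of $\A$ are nonnegatively correlated under $\zeta^\e_\Lambda$.
\end{theorem}

\begin{theorem}\label{t:limit}
For every $\e>0$, the measures $\zeta^\e_\Lambda$ and $\PP^\e_\Lambda$ converge as $\Lambda\nearrow\Z^d$ to translation invariant measures $\zeta^\e$ and $\PP^\e$. The convergence holds for all bounded measurable local functions, and the covariances of the field converge as well.
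\end{theorem}

\begin{theorem}\label{t:pinned}
Let $0<\e<\e_0$.
\begin{itemize}
\item[a)] If $d\ge5$, the conditional probability that $x\in\Lambda$ is pinned, given $\A\setminus\{x\}$, lies in $[c\e,C\e]$.
\item[b)] If $d=4$, $E\subset\Lambda$ and $\alpha>0$, then
\[\exp\Big(-\frac{C_\alpha\e|E|}{|\log\e|^{1/2}}\Big)\le\zeta^\e_\Lambda(\A\cap E=\varnothing)\le\exp\Big(-\frac{c\e|E|}{|\log\e|^{1/2}}\Big)\,.\]
For the lower bound we assume $\dist(E,\Z^d\setminus\Lambda)\ge\e^{-\alpha}$.
\end{itemize}
Both statements also hold for $\zeta^\e$.
\end{theorem}

For a unit vector $\omega\in\R^d$ the mass is $m_\e(\omega)=-\limsup_{k\to\infty}\frac1k\log|\E^\e(\psi_0\psi_{\lfloor k\omega\rfloor})|$.

\begin{theorem}\label{t:field}
Let $0<\e<\e_0$, let $\Lambda\subset\Z^d$ be finite, and let $x,y\in\Lambda$.
\begin{itemize}
\item[a)] If $d\ge5$, then $c\le\E^\e_\Lambda(\psi_y^2)\le C$. If $d=4$, then
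\begin{equation}\label{e:var}
\frac{|\log\e|}{32\pi^2}-C\log|\log\e|\le\E^\e_\Lambda(\psi_y^2)\le\frac{|\log\e|}{32\pi^2}+C\log|\log\e|\,.
\end{equation}
For the lower bound in \eqref{e:var} we assume $\dist(y,\Z^d\setminus\Lambda)\ge\e^{-1/4}$.
\item[b)] We have
\begin{equation}\label{e:cov}
|\E^\e_\Lambda(\psi_x\psi_y)|\le\begin{cases}C\exp\big(-c\e^{1/4}|x-y|\big)&d\ge5\,,\\[2pt] C|\log\e|\exp\big(-c\e^{1/4}|\log\e|^{-3/8}|x-y|\big)&d=4\,.\end{cases}
\end{equation}
\end{itemize}
The same bounds hold for $\E^\e$ and all $x,y\in\Z^d$. In particular, for every $\omega$ we have $m_\e(\omega)\ge c\e^{1/4}$ if $d\ge5$, and $m_\e(\omega)\ge c\e^{1/4}|\log\e|^{-3/8}$ if $d=4$.
\end{theorem}

This contains \cite[Theorem 1.5]{Sch21} and is slightly stronger. There the upper bound in \eqref{e:var} has $16\pi^2$ in place of $32\pi^2$, and the prefactors in \eqref{e:cov} are $C\e^{-1/2}$ and $C\e^{-1/2}|\log\e|^{5/4}$. Like \cite{Sch21}, we prove no upper bound on the mass and do not treat $d\le3$.

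\subsection{Main ideas of the proofs}

Two parameters appear throughout:
\begin{equation}\label{e:scales}
\ell=\begin{cases}1&d\ge5\,,\\|\log\e|&d=4\,,\end{cases}\qquad\qquad\lambda=\e^{-1/4}\ell^{3/8}\,.
\end{equation}
Heuristically, the variance is of order $\ell$, the pinned points have density $\e\ell^{-1/2}$, and each of them has capacity $\ell^{-1}$. Together they should act like a mass term of size $\e\ell^{-3/2}=\lambda^{-4}$. This picture, taken from the homogenization of perforated domains \cite{CM97}, is explained in \cite[Section 1.3]{Sch21}.

To make it rigorous, let $u=G_{\Lambda\setminus\A}(\cdot,y)$ and suppose first that $d\ge5$. Adding a point $x\ne y$ to the pinned set multiplies its probability by a factor of order $\e$. The new value of $\Delta^2u(x)$ equals the old value of $-u(x)$, divided by a variance of order one. Hence, on average over $\A$,
\[\e\,\bE\,u(x)^2\le C\,\bE\,|\Delta^2u(x)|^2\le C\sum_{|z-x|\le1}\bE\,|\Delta u(z)|^2\,.\]
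This is a Poincar\'e inequality with the right constant, and it holds at every such $x$. It can therefore be summed against a deterministic exponential weight, and the classical method of Combes--Thomas and Agmon \cite{CT73,Agm82} gives decay on the scale $\lambda$.

For $d=4$ two additions are needed. We gain a logarithm by using the capacity of each pinned point. And where the pinned set has a very large hole, so that the variance is large, we pin many points at once.

Several ingredients are known. The formula for the weight of an added point is in \cite{Vel06,BCK17}, and its averaged form is a lattice version of the Georgii--Nguyen--Zessin equation \cite{NZ79}. Summing over the ways to fill a hole goes back to \cite{DV00,IV00,BV01}. Varying one site of a random medium before averaging its Green's function is familiar from \cite{AM93,MO15}. What we believe to be new is the averaged Poincar\'e inequality in Lemmas \ref{l:capacity} and \ref{l:poincare}.

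\subsection{Notation and preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $\ell^2(\Z^d)$, $\I_y$ for the indicator function of $\{y\}$, and $B_r(x)=\{z\in\Z^d\colon|z-x|<r\}$. We set $L(r)=1$ if $d\ge5$ and $L(r)=\log(2+r)$ if $d=4$. Unless stated otherwise, $\e<\e_0$ with $\e_0$ small. For $A\subset\Lambda$ let
\[\tilde A=A\cup(\Z^d\setminus\Lambda)\,,\qquad\rho_A(x)=\dist(x,\tilde A)\,,\qquad g_A(x)=G_{\Lambda\setminus A}(x,x)\,.\]
We abbreviate $\zeta=\zeta^\e_\Lambda$ and denote probability and expectation under $\zeta$ by $\bP$ and $\bE$. Inside these we drop the subscript $\A$, and $\bE[X;H]$ means $\bE[X\I_H]$.

For finite $D$, the function $G_D(\cdot,y)$ vanishes outside $D$ and solves $\Delta^2G_D(\cdot,y)=\I_y$ in $D$. Summation by parts gives
\begin{equation}\label{e:reproducing}
f(y)=(\Delta f,\Delta G_D(\cdot,y))\qquad\text{if }\supp f\subset D\,.
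\end{equation}
Hence $\|\Delta G_D(\cdot,y)\|^2=G_D(y,y)$. The Cauchy--Schwarz inequality then gives $G_D(x,y)^2\le G_D(x,x)G_D(y,y)$ and, for $D\neq\varnothing$,
\begin{equation}\label{e:variational}
(\varphi,G_D\varphi)=\max_{f\ne0,\ \supp f\subset D}\frac{(\varphi,f)^2}{\|\Delta f\|^2}\,.
\end{equation}
In particular $G_D$ increases with $D$ as a quadratic form, and $g_A(x)$ decreases with $A$.

The finite-volume part of Theorem \ref{t:field} uses no outside results. For the other statements we need two standard facts about probability measures on the subsets of a finite set. We say that $\nu'$ dominates $\nu$ if $\nu'(f)\ge\nu(f)$ for all increasing $f$.
\begin{itemize}
\item \cite{FKG71} If $\nu$ is strictly positive and $\nu(A\cup A')\nu(A\cap A')\ge\nu(A)\nu(A')$ for all $A,A'$, then increasing functions are nonnegatively correlated under $\nu$.
\item \cite{Str65} If $\nu'$ dominates $\nu$, there is a coupling of $A\sim\nu$ and $A'\sim\nu'$ with $A\subset A'$.
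\end{itemize}

\section{Structure of the pinned set}

\subsection{Variances for a fixed pinned set}

The following estimates are standard; compare \cite[Section 2.2]{Sch21}.

\begin{lemma}\label{l:variance}
\begin{itemize}
\item[a)] For $0<\mu\le1$, finitely supported $f$ and $x\in\Z^d$ we have
\begin{equation}\label{e:sobolev}
f(x)^2\le\Gamma_\mu\big(\|\Delta f\|^2+\mu\|f\|^2\big)\,,
\end{equation}
where $\Gamma_\mu\le C$ if $d\ge5$, and $\Gamma_\mu\le\frac{|\log\mu|}{32\pi^2}+C$ if $d=4$.
\item[b)] Let $D$ be finite, $x\in D$ and $r=\dist(x,\Z^d\setminus D)$. Then $cL(r)\le G_D(x,x)\le CL(r)$. If $d=4$, then also $G_D(x,x)\ge\frac{\log r}{8\pi^2}-C$.
\end{itemize}
\end{lemma}

\begin{proof}
The Fourier symbol of $-\Delta$ is $\sigma(\xi)=\sum_i4\sin^2(\xi_i/2)$, and $\sigma^{-2}=|\xi|^{-4}+O(|\xi|^{-2})$ on $[-\pi,\pi]^d$. Fourier inversion and Cauchy--Schwarz give \eqref{e:sobolev} with
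\[\Gamma_\mu=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\mathrm{d}\xi}{\sigma(\xi)^2+\mu}\,.\]
This is bounded if $d\ge5$. If $d=4$, the region $|\xi|\le\mu^{1/4}$ contributes at most $C$, and the rest at most $\frac{2\pi^2}{(2\pi)^4}\log\mu^{-1/4}+C$. This proves a).

For b) we use \eqref{e:variational} with $\varphi=\I_x$. If $d\ge5$, the upper bound follows from a) as $\mu\to0$. If $d=4$, choose $a\notin D$ with $|x-a|=r$. For $f$ supported in $D$, the same Fourier argument gives
\[f(x)^2=|f(x)-f(a)|^2\le C\|\Delta f\|^2\int_{[-\pi,\pi]^4}\frac{\min(1,r^2|\xi|^2)}{|\xi|^4}\ud\xi\le CL(r)\|\Delta f\|^2\,.\]

The test function $f=\I_x$ shows that $G_D(x,x)\ge c$. It remains to prove the last claim of b), for which we may assume $x=0$ and $r\ge8$. Fix a smooth function $\chi$ with compact support in the open unit ball of $\R^4$, equal to 1 on the ball of radius $\frac12$. Let
\[f(z)=\chi\Big(\frac zr\Big)\log\frac{r}{\sqrt{1+|z|^2}}\,.\]
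By Taylor's theorem, $\Delta f(z)=-2(1+|z|^2)^{-1}+O((1+|z|)^{-4})$ for $|z|\le\frac r2-1$, and $\Delta f(z)=O(r^{-2})$ elsewhere. As $\Delta f$ vanishes outside $B_{r+1}(0)$, we get $\|\Delta f\|^2\le8\pi^2\log r+C$. Since $f(0)=\log r$, the claim follows.
\end{proof}

\subsection{Adding a pinned point}

Let $x\in\Lambda\setminus A$. The ratio $Z_{\Lambda\setminus(A\cup\{x\})}/Z_{\Lambda\setminus A}$ is the density at 0 of $\psi_x$ under the Gaussian measure $\PP_{\Lambda\setminus A}$. Thus, for any $\e>0$,
\begin{equation}\label{e:ratio}
\zeta(A\cup\{x\})=\frac{\e}{\sqrt{2\pi g_A(x)}}\,\zeta(A)\,.
\end{equation}
Summing over $A$, we obtain for every function $F$ that
\begin{equation}\label{e:insertion}
\bE[F(\A);x\in\A]=\frac\e{\sqrt{2\pi}}\,\bE\big[g(x)^{-1/2}F(\A\cup\{x\});x\notin\A\big]\,.
\end{equation}
With $F=1$, Lemma \ref{l:variance} b) and a union bound give
\begin{equation}\label{e:sparse}
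\bP(x\in\A)\le C\e\,,\qquad\bP(\rho(x)<r)\le C\e r^d\quad\text{if }1\le r\le\dist(x,\Z^d\setminus\Lambda)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:fkg}]
The factor in \eqref{e:ratio} increases with $A$. Adding the points of $A\setminus A'$ one at a time to $A'$ and to $A\cap A'$ therefore gives $\zeta(A\cup A')/\zeta(A')\ge\zeta(A)/\zeta(A\cap A')$. Now apply \cite{FKG71}.
\end{proof}

The inequality just proved is Koteljanskii's inequality for principal minors. In \cite{Sch21} it is deduced from the Gaussian correlation inequality.

\section{Averaged decay of the Green's function}

Fix $y\in\Lambda$ and $\theta\in\R^d$ with $|\theta|\le\lambda^{-1}$. For $A\subset\Lambda$ define
\[w(x)=e^{\theta\cdot(x-y)}\,,\qquad u_A=G_{\Lambda\setminus A}(\cdot,y)\,,\qquad q_A=\Delta^2u_A-\I_y\,.\]
Then $u_A$ vanishes on $\tilde A$, and $q_A$ vanishes off $\tilde A$. We think of $q_A(a)$ as the force exerted by the pinned point $a$. The aim of this section is the following estimate.

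\begin{theorem}\label{t:decay}
There is $\gamma\in(0,1]$, depending only on $d$, such that for $|\theta|\le\gamma\lambda^{-1}$
\[\bE\|\Delta(wu)\|^2+\lambda^{-4}\,\bE\|wu\|^2\le C\big(\bE g(y)+\ell\big)\,.\]
\end{theorem}

\subsection{An averaged Poincar\'e inequality}

For $a\in A$ let $s_A(a)=\min(\lambda,\rho_{A\setminus\{a\}}(a))$, and set
\[Q_A=\sum_{a\in A}w(a)^2L(s_A(a))\,q_A(a)^2\,.\]
We show that the energy controls $Q_A$ for every $A$, and that $Q_\A$ controls $u_\A$ on average.

\begin{lemma}\label{l:capacity}
For every $A\subset\Lambda$ we have $Q_A\le C(\|w\Delta u_A\|^2+\ell)$.
\end{lemma}

\begin{proof}
The balls $D_a=B_{s_A(a)/2}(a)$, $a\in A$, are pairwise disjoint, and $D_a\cap\tilde A=\{a\}$. Let $D_a^+$ consist of $D_a$ and its nearest neighbours. Testing $\Delta^2u_A=q_A+\I_y$ with $\phi=G_{D_a}(\cdot,a)$ gives
\[q_A(a)\phi(a)=(\Delta u_A,\Delta\phi)-\phi(y)\,.\]
Here $\Delta\phi$ is supported in $D_a^+$. By Lemma \ref{l:variance} b),
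\[\|\Delta\phi\|^2=\phi(a)\ge cL(s_A(a))\,,\qquad\phi(y)^2\le\phi(a)G_{D_a}(y,y)\le C\ell\,\phi(a)\I_{y\in D_a}\,.\]
So Cauchy--Schwarz yields
\[L(s_A(a))\,q_A(a)^2\le C\sum_{z\in D_a^+}|\Delta u_A(z)|^2+C\ell\,\I_{y\in D_a}\,.\]
Multiply by $w(a)^2$ and sum over $a$. The lemma follows because $w(a)\le e^2w(z)$ for $z\in D_a^+$, $w(y)=1$, and each site lies in at most $2d+1$ of the sets $D_a^+$.
\end{proof}

\begin{lemma}\label{l:poincare}
We have $\bE\|wu\|^2\le C\lambda^4\,\bE Q$.
\end{lemma}

\begin{proof}
Let $S\subset\Lambda\setminus A$. The function $u_{A\cup S}-u_A$ vanishes on $\tilde A$, and on $\Lambda\setminus A$ its Bilaplacian is $\I_Sq_{A\cup S}$. It thus equals $G_{\Lambda\setminus A}(\I_Sq_{A\cup S})$. Since $u_{A\cup S}=0$ on $S$, this means
\begin{equation}\label{e:forces}
u_A(x)=-\sum_{z\in S}G_{\Lambda\setminus A}(x,z)\,q_{A\cup S}(z)\qquad\text{for }x\in S\,.
\end{equation}

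\emph{Step 1: Pinning one point.}
Let $x\in\Lambda$. For $S=\{x\}$, \eqref{e:forces} reads $q_{A\cup\{x\}}(x)=-u_A(x)/g_A(x)$. Inserting this into \eqref{e:insertion} gives the identity
\begin{equation}\label{e:key}
\bE\big[L(s(x))\,q(x)^2;x\in\A\big]=\frac\e{\sqrt{2\pi}}\,\bE\bigg[\frac{L(\min(\lambda,\rho(x)))}{g(x)^{5/2}}\,u(x)^2;x\notin\A\bigg]\,.
\end{equation}
If $d\ge5$, the right-hand side is at least $c\e\,\bE u(x)^2=c\lambda^{-4}\,\bE u(x)^2$. Summing against $w(x)^2$ then proves the lemma.

From now on let $d=4$, and set $R_0=\lceil\e^{-1/2}\rceil\le\lambda^2$. If $0<\rho(x)<R_0$, then $L(\min(\lambda,\rho(x)))\ge\frac12L(\rho(x))$ and $g(x)\le CL(\rho(x))$. So the fraction in \eqref{e:key} is at least $cL(\rho(x))^{-3/2}\ge c\ell^{-3/2}$. As $\e\ell^{-3/2}=\lambda^{-4}$, we obtain
\begin{equation}\label{e:small}
\sum_{x\in\Lambda}w(x)^2\,\bE\big[u(x)^2;\rho(x)<R_0\big]\le C\lambda^4\,\bE Q\,.
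\end{equation}

\emph{Step 2: Filling a large hole.}
Fix $x\in\Lambda$ and an integer $R\ge R_0$. Let $B=B_R(x)$ and $H=\{A\colon R\le\rho_A(x)<R+1\}$. For $A\in H$, the ball $B$ lies in $\Lambda\setminus A$, and all its points are within distance $2R+1$ of $\tilde A$. Hence
\[g_{A'}(z)\le C\log R\qquad\text{for all }z\in B\text{ and }A'\supset A\,.\]
This has two consequences for any $S$ with $x\in S\subset B$. First, $\e\ge R^{-2}$ and $R$ is large, so adding the points of $S$ one at a time in \eqref{e:ratio} gives
\[p^{|S|}\zeta(A)\le\zeta(A\cup S)\,,\qquad\text{where }p=R^{-5/2}\,.\]
Second, $|G_{\Lambda\setminus A}(x,z)|\le C\log R$ on $B$, so \eqref{e:forces} and Cauchy--Schwarz give
\[u_A(x)^2\le CR^5\sum_{z\in S}q_{A\cup S}(z)^2\,.\]
Multiply these two inequalities and sum over $A\in H$ and $S$. The set $A\cup S$ determines the pair $(A,S)$, because $S$ is its intersection with $B$. Therefore
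\[p(1+p)^{|B|-1}\,\bE\big[u(x)^2;H\big]\le CR^5\sum_{z\in B}\bE\big[q(z)^2;z\in\A\big]\,.\]
Now $(1+p)^{|B|-1}\ge\exp(cR^{3/2})$, and $w(x)\le e^Rw(z)$ for $z\in B$. Each $z$ lies in at most $CR^4$ of the balls $B_R(x)$. Summing over $x$ and $R$, and using $L\ge\log2$, we find
\[\sum_{x\in\Lambda}w(x)^2\,\bE\big[u(x)^2;\rho(x)\ge R_0\big]\le C\sum_{R\ge R_0}R^{12}e^{2R-cR^{3/2}}\,\bE Q\le C\,\bE Q\,.\]
Together with \eqref{e:small} this proves the lemma.
\end{proof}

\subsection{The weighted energy estimate}

The next lemma is the Combes--Thomas computation for $\Delta^2$.

\begin{lemma}\label{l:energy}
For every $A\subset\Lambda$ we have
\[\|\Delta(wu_A)\|^2+\|w\Delta u_A\|^2\le C\big(g_A(y)+|\theta|^4\|wu_A\|^2\big)\,.\]
\end{lemma}

\begin{proof}
Let $v=wu_A$. We have $w^{\pm1}\Delta(w^{\mp1}v)=\Delta v+r_\pm$, where
\[r_\pm(x)=\sum_{|h|=1}(e^{\mp\theta\cdot h}-1)\big(v(x+h)-v(x)\big)+v(x)\sum_{|h|=1}(e^{\mp\theta\cdot h}-1)\,.\]
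The last sum is $O(|\theta|^2)$, as the linear terms cancel. Moreover,
\[\sum_{|h|=1}\|v(\cdot+h)-v\|^2=-2(v,\Delta v)\le2\|v\|\|\Delta v\|\,.\]
Hence
\[\|r_\pm\|\le C|\theta|\|v\|^{1/2}\|\Delta v\|^{1/2}+C|\theta|^2\|v\|\le\tfrac18\|\Delta v\|+C|\theta|^2\|v\|\,.\]
Now \eqref{e:reproducing} with $f=w^2u_A$ gives
\[g_A(y)=\big(\Delta u_A,\Delta(w^2u_A)\big)=(\Delta v+r_+,\Delta v+r_-)\ge\tfrac12\|\Delta v\|^2-C|\theta|^4\|v\|^2\,.\]
This bounds $\|\Delta v\|$, and hence also the norm of $w\Delta u_A=\Delta v+r_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decay}]
The quantity $X=\lambda^{-4}\,\bE\|wu\|^2$ is finite because $\Lambda$ is. Lemmas \ref{l:poincare}, \ref{l:capacity} and \ref{l:energy}, in this order, give
\[X\le C\,\bE Q\le C\big(\bE\|w\Delta u\|^2+\ell\big)\le C\big(\bE g(y)+\ell+\gamma^4X\big)\,.\]
For small $\gamma$ the last term can be absorbed. This bounds $X$, and Lemma \ref{l:energy} then bounds $\bE\|\Delta(wu)\|^2$.
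\end{proof}

\section{Bounds on the field and on the pinned set}

\subsection{Estimates on variance and covariance}

\begin{proof}[Proof of Theorem \ref{t:field} in finite volume]
By \eqref{e:mixture}, $\E^\e_\Lambda(\psi_x\psi_y)=\bE u(x)$. In particular, the variance is $V=\bE u(y)=\bE g(y)$.

\emph{Step 1: The variance.}
If $d\ge5$, then $c\,\bP(y\notin\A)\le V\le C$ by Lemma \ref{l:variance} b), and $\bP(y\notin\A)\ge\frac12$ by \eqref{e:sparse}.

Let $d=4$. For the lower bound take $r=(\e\ell)^{-1/4}$. By \eqref{e:sparse}, $\bP(\rho(y)<r)\le C/\ell$. So Lemma \ref{l:variance} b) gives
\[V\ge\Big(1-\frac C\ell\Big)\Big(\frac{\log r}{8\pi^2}-C\Big)\ge\frac\ell{32\pi^2}-C\log\ell\,.\]
For the upper bound we may assume $V\ge\ell/(32\pi^2)$. Theorem \ref{t:decay} with $\theta=0$ then gives $\bE\|u\|^2\le C\lambda^4V$. We apply \eqref{e:sobolev} with $\mu=\lambda^{-4}\ell^{-1}$ and recall that $\|\Delta u\|^2=g(y)$:
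\[V^2\le\bE u(y)^2\le\Gamma_\mu\big(V+\mu\,\bE\|u\|^2\big)\le\Gamma_\mu\Big(1+\frac C\ell\Big)V\,.\]
Since $|\log\mu|=\ell+\frac52\log\ell$, it follows that $V\le\frac\ell{32\pi^2}+C\log\ell$.

\emph{Step 2: The covariance.}
By Step 1, $V\le C\ell$ for all $d\ge4$. Choose $\theta$ with $|\theta|=\gamma/\lambda$ and $\theta\cdot(x-y)=\gamma|x-y|/\lambda$. We apply \eqref{e:sobolev} to $wu$ with $\mu=\lambda^{-4}$, for which $\Gamma_\mu\le C\ell$. By Theorem \ref{t:decay},
\[e^{2\gamma|x-y|/\lambda}\,\bE u(x)^2\le C\ell\,\big(\bE\|\Delta(wu)\|^2+\lambda^{-4}\,\bE\|wu\|^2\big)\le C\ell^2\,.\]
Thus $|\bE u(x)|\le C\ell e^{-\gamma|x-y|/\lambda}$, which is \eqref{e:cov}.
\end{proof}

\subsection{Existence of the thermodynamic limit}

For a fixed pinned set and $d\ge5$, the limit was obtained from the monotonicity of $G_D$ in \cite[Section 3]{BCK17}. We combine that argument with Theorem \ref{t:fkg}, which implies that reweighting $\zeta^\e_\Lambda$ by a nonnegative increasing function produces a measure that dominates $\zeta^\e_\Lambda$.

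\begin{proof}[Proof of Theorem \ref{t:limit} and of Theorem \ref{t:field} in infinite volume]
Reweighting by $(\e/\e')^{|A|}$ shows that $\zeta^\e_\Lambda$ dominates $\zeta^{\e'}_\Lambda$ for $\e'<\e$. So the variances decrease with $\e$, and for every $\e>0$ they are bounded uniformly in $\Lambda$.

If $\Lambda\subset\Lambda'$, conditioning $\zeta^\e_{\Lambda'}$ on the increasing event $\A\supset\Lambda'\setminus\Lambda$ gives the law $\zeta^\e_\Lambda$ for $\A\cap\Lambda$. Hence the unpinned set $\Lambda\setminus\A$ increases stochastically with $\Lambda$. Given an increasing sequence $\Lambda_n\nearrow\Z^d$, we can chain the couplings from \cite{Str65} so that the unpinned sets satisfy $D_1\subset D_2\subset\dots$. Let $D_\infty$ be their union.

The quadratic forms $G_{D_n}$ increase and have bounded expectations. By monotone convergence and polarization, their entries converge almost surely and in $L^1$ to those of a random covariance $G_\infty$. Let $\zeta^\e$ be the law of $\Z^d\setminus D_\infty$, and let $\PP^\e$ be the mixture of the centred Gaussian measures with covariance $G_\infty$. Then the covariances of $\PP^\e_{\Lambda_n}$ converge to those of $\PP^\e$.

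Let $W\subset\Z^d$ be finite. Almost surely $D_n\cap W=D_\infty\cap W$ for large $n$, which gives $\zeta^\e_{\Lambda_n}\to\zeta^\e$. For these $n$ the field vanishes on $W\setminus D_\infty$, while its covariance matrices on $W\cap D_\infty$ are positive definite and increase to a finite limit. So the Gaussian densities converge pointwise, and hence in $L^1$. Averaging, we see that $\PP^\e_{\Lambda_n}\to\PP^\e$ in total variation on $\R^W$.

Any two exhausting sequences have subsequences that interlace to form a third. The limits therefore do not depend on the sequence, and in particular they are translation invariant. Finally, \eqref{e:var}, \eqref{e:cov} and the variance bounds for $d\ge5$ pass to the limit, and \eqref{e:cov} implies the bounds on the mass.
\end{proof}

\subsection{Estimates on the pinned set}

In \cite{Sch21}, Theorem \ref{t:pinned} is an input to Theorem \ref{t:field}. Here it is a consequence.

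\begin{proof}[Proof of Theorem \ref{t:pinned}]
Part a) follows from \eqref{e:ratio} and Lemma \ref{l:variance} b), as in \cite{BCK17}.

Let $d=4$ and $x\in E$. By \eqref{e:var}, Markov's inequality and \eqref{e:sparse}, we have $\bP(x\notin\A,\ g(x)\le C\ell)\ge\frac12$. So \eqref{e:insertion} gives $\bP(x\in\A)\ge c\e\ell^{-1/2}$, and the same holds under $\zeta^{\e/2}_\Lambda$. Consider the probability measure
\[\nu(A)\propto2^{-|A\cap E|}\zeta^\e_\Lambda(A)\propto2^{|A\setminus E|}\zeta^{\e/2}_\Lambda(A)\,.\]
It dominates $\zeta^{\e/2}_\Lambda$, so Jensen's inequality yields
\[\bP(\A\cap E=\varnothing)\le\bE\,2^{-|\A\cap E|}=\frac1{\nu(2^{|\A\cap E|})}\le2^{-\nu(|\A\cap E|)}\le\exp\big(-c\e\ell^{-1/2}|E|\big)\,.\]

For the lower bound we argue as in \cite{Sch21}. With $r=\e^{-\min(\alpha,1/5)}$, \eqref{e:insertion}, \eqref{e:sparse} and Lemma \ref{l:variance} b) give
\[\bP(x\in\A)\le C\e\big(L(r)^{-1/2}+\e r^4\big)\le C_\alpha\e\ell^{-1/2}\,.\]
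By Theorem \ref{t:fkg}, $\bP(\A\cap E=\varnothing)\ge\prod_{x\in E}\bP(x\notin\A)$. Each factor is at least $\exp(-2\bP(x\in\A))$, since $\bP(x\in\A)\le\frac12$. This proves b).

Both parts can be written as inequalities between probabilities of local events, so they pass to $\zeta^\e$.
\end{proof}

\end{document}
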